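# Sections vanishing along subvarieties: equidistribution without resolution of singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coman, Marinescu and Nguyên studied sections of $L^p$ that vanish to order at least $p\tau_j$ along subvarieties $\Sigma_j$ of a compact normal Kähler space. They proved that the Fubini–Study currents and the zeros of random sections converge to an equilibrium current, with speed $(\log p)/p$ for Hölder metrics. We give a short proof that works directly on the singular space and needs no Kähler hypothesis. Its only $L^2$ input is the original Ohsawa–Takegoshi theorem. We also reduce their bigness criterion to the classical one for line bundles.

## 1. Introduction

### Setting

Let $X$ be a compact irreducible normal complex space of dimension $n\ge1$, with a Hermitian form $\omega$, and put $\mu=\omega^n/n!$. Let $L$ be a holomorphic line bundle with a smooth metric $h_0$ of curvature $\alpha$, and let $h=h_0e^{-2\varphi}$ be a continuous metric. For a section $S$ of $L^p$, write $|S|$ for its pointwise norm in $h_0^p$, and set
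$$|S|_h=|S|e^{-p\varphi},\qquad \|S\|_p^2=\int_X|S|_h^2\,d\mu .$$
We use $dd^c=\frac i\pi\partial\bar\partial$.

Let $\Sigma_1,\dots,\Sigma_\ell$ be distinct irreducible proper analytic subsets, none contained in $X_{\rm sing}$, and let $\tau_1,\dots,\tau_\ell>0$ be real. Put $\Sigma_j^\circ=\Sigma_j\cap X_{\rm reg}$ and
$$V_p=\{S\in H^0(X,L^p):\ \operatorname{ord}_yS\ge p\tau_j\ \text{ for all } j \text{ and all } y\in\Sigma_j^\circ\}.$$
This is the space $H^0_0(X,L^p)$ of [CMN]. Note that $V_pV_q\subset V_{p+q}$. The triple $(L,\Sigma,\tau)$ is *big* if $\limsup p^{-n}\dim V_p>0$.

If $(S_i)$ is an orthonormal basis of $V_p\neq0$, the Fubini–Study potential and current are
$$\varphi_p=\frac1{2p}\log\sum_i|S_i|^2=\max_{S\in V_p,\ \|S\|_p=1}\frac1p\log|S|,\qquad \gamma_p=p(\alpha+dd^c\varphi_p).$$
Let $\sigma_p$ be the Fubini–Study probability measure on $\mathbb PV_p$. Let $\sigma_\infty$ be the product of these measures over all large $p$.

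Let $\mathcal A$ be the set of $\alpha$-plurisubharmonic ($\alpha$-psh) functions $\psi\le\varphi$ on $X_{\rm reg}$ such that, for all $j$ and all $y\in\Sigma_j^\circ$,
$$\psi\le\tau_j\log|z|+O(1)\quad\text{in coordinates $z$ centred at } y .$$
Let $\varphi_{\rm eq}$ be the upper semicontinuous regularization of $\sup\mathcal A$, and put $T_{\rm eq}=\alpha+dd^c\varphi_{\rm eq}$.

**Theorem A.** *Suppose that $(L,\Sigma,\tau)$ is big.*

**(a)** *There is $c>0$ such that $\dim V_p\ge cp^n$ for all large $p$.*

**(b)** *The function $\varphi_{\rm eq}$ extends to an $\alpha$-psh function on $X$. Moreover $\varphi_p\to\varphi_{\rm eq}$ in $L^1(\mu)$, and $\gamma_p/p\to T_{\rm eq}$ weakly. If $h$ is Hölder, then $\|\varphi_p-\varphi_{\rm eq}\|_{L^1(\mu)}\le C(\log p)/p$ for all large $p$.*

**(c)** *For $\sigma_\infty$-almost every sequence $(S_p)$, we have $\frac1p[S_p=0]\to T_{\rm eq}$ weakly.*

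**(d)** *If $h$ is Hölder, there is $c>0$ with the following property. Whenever $\liminf\lambda_p/\log p>(1+n)c$, there are sets $E_p\subset\mathbb PV_p$ such that, for all large $p$, we have $\sigma_p(E_p)\le cp^ne^{-\lambda_p/c}$ and*
$$\Big|\Big\langle\frac1p[S=0]-T_{\rm eq},\phi\Big\rangle\Big|\le\frac{c\lambda_p}{p}\|\phi\|_{\mathscr C^2}$$
*for all $[S]\notin E_p$ and all $(n-1,n-1)$-forms $\phi$ of class $\mathscr C^2$. Almost every sequence satisfies this estimate for all large $p$.*

### Previous results

For Kähler $\omega$, parts (b)–(d) are the main analytic results of Coman, Marinescu and Nguyên [CMN, Theorems 1.8 and 1.10]. Part (a) belongs to their bigness criterion [CMN, Theorems 1.3 and 1.6], the rest of which we prove in Section 7.

These results extend work of Tian [T], Shiffman–Zelditch [SZ], Dinh–Sibony [DS], Berman [B] and Dinh–Ma–Marinescu [DMM]. For $\ell=0$, Bayraktar, Coman, Marinescu and Nguyên [BCMN] later proved (b) and (c) without the Kähler hypothesis. They define the envelope on $X$ itself, but still pass to a projective desingularization, as does [CMM]. I know of no earlier proof that avoids desingularization.

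### What is new

The contribution is the proof, which makes the following replacements.

| Step | In [CMN] | Here |
|---|---|---|
| Geometry | Repeated use of Hironaka's theorems | One polynomial in $n+1$ sections |
| Upper bound | Łojasiewicz inequality and a separate argument near the exceptional divisor | Mean value inequality on $X$ |
| Lower bound and (a) | Kähler-current criterion, singular Morse inequalities, Demailly regularization, the non-ample locus, local extension and a $\bar\partial$-correction | Ohsawa–Takegoshi on one Stein open set |
| Random zeros | Dinh–Sibony meromorphic transforms | Jensen's and Markov's inequalities |

The main idea is Lemma 3. From $n+1$ sections with nonzero Wronskian $J$ we form a section $\eta$ such that $\{\eta\ne0\}$ is a Stein manifold. Multiplication by $\eta^R/J$, for a fixed $R$, turns the $n$-forms given by the extension theorem into elements of $V_p$. This one multiplier handles the singularities, the canonical bundle and the vanishing conditions in every codimension.

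The proof also removes the Kähler hypothesis for $\ell>0$. We neither use nor reprove the regularity of the envelope, or the pointwise estimates up to the non-ample locus, in [CMN, Theorems 4.3 and 5.1].

Several ingredients are classical. Bounding a Bergman kernel by the mean value inequality and by $L^2$ extension is Demailly's method [D2], used for envelopes by Berman [B]. Lemma 1 is a form of the Lelong–Skoda monotonicity formula. Lemma 2 is Siegel's counting argument, and the choice of $\eta$ is a variant of Kodaira's lemma. The use of Fubini's theorem and unitary invariance in Section 6 follows [SZ, BCM].

## 2. Tools

Constants $C$ depend only on the fixed data, never on $p$, on a point $x$, or on $\psi\in\mathcal A$.

We use the theorems of Remmert–Stein, Remmert (proper mappings) and Chow, the Stokes and Poincaré–Lelong formulas, and the following standard facts [D1, §1; D3].

* On a normal space, the singular set has codimension at least two. Holomorphic functions extend across it, and so do psh functions that are bounded above. A psh function that is nowhere locally $\equiv-\infty$ is locally $\mu$-integrable.
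* On a manifold, square-integrable holomorphic functions extend across proper analytic subsets.
* On a connected manifold, a sequence of $\alpha$-psh functions that is uniformly bounded above either tends to $-\infty$ locally uniformly or has a subsequence converging in $L^1_{\rm loc}$. A family bounded in $L^1_{\rm loc}$ has locally uniformly bounded Lelong numbers.
* A manifold with a smooth strictly psh exhaustion is Stein. On a Stein manifold, line bundles are globally generated and complements of hypersurfaces are Stein.

For a holomorphic form $G$ of top degree $k$, write $\{G\}=i^{k^2}G\wedge\bar G$.

**Ohsawa–Takegoshi theorem** [OT, Theorem 1]. *Let $M$ be a Stein manifold and $u$ a psh function on $M$. Let $w$ be holomorphic on $M$, with $dw\ne0$ on $H=\{w=0\}$. For every holomorphic top form $g$ on $H$ with $\int_He^{-u}\{g\}<\infty$, there is a holomorphic top form $G$ on $M$ with $G=g\wedge dw$ along $H$ and*
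$$\int_M\frac{e^{-u}\{G\}}{(1+|w|^2)^2}\le C_0\int_He^{-u}\{g\},$$
*where $C_0$ is an absolute constant.*

We use it as follows. Let $M$ be Stein and let $w:M\to\mathbb C^n$ be a local biholomorphism with $w(x)=0$. Let $u$ be psh with $u(x)>-\infty$. Then there is a holomorphic $n$-form $G$ on $M$ with
$$G(x)=e^{u(x)/2}\,dw_1\wedge\dots\wedge dw_n,\qquad \int_M\frac{e^{-u}\{G\}}{(1+|w|^2)^{2n}}\le C_0^n. \tag{1}$$
To see this, let $M_i$ be the component through $x$ of $\{w_{i+1}=\dots=w_n=0\}$. Start with the number $e^{u(x)/2}$ on $M_0=\{x\}$. Extend from $M_{i-1}$ to $M_i$ using the weight $u+2\sum_{j<i}\log(1+|w_j|^2)$, with zero data on the other components of $M_i\cap\{w_i=0\}$.

## 3. The upper bound

**Lemma 1.** *There are $r_0\in(0,1]$, $C\ge1$ and a function $\Omega\geq 0$ with $\Omega(r)\to0$ as $r\to0$, such that*
$$|S(x)|_h^\kappa\le Cr^{-2n}e^{\kappa p\,\Omega(r)}\int_X|S|_h^\kappa\,d\mu \tag{2}$$
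*for all $p\ge1$, $S\in H^0(X,L^p)$, $x\in X$, $\kappa>0$ and $0<r\le r_0$. If $h$ is Hölder, then $\Omega(r)=O(r^\nu)$ for some $\nu>0$.*

*Proof.* Let $A$ be an analytic subset of pure dimension $n$ of the ball $B(0,r)\subset\mathbb C^N$, with $0\in A_{\rm reg}$. Let $v\ge0$ be a smooth psh function on $A$. Put $t=|z|^2$, $\beta=dd^ct$, and
$$I(a)=\int_Av\,(a-t)_+^2\,\beta^n,\qquad 0<a<r^2 .$$
The function $\chi=(a-t)_+^3$ is $\mathscr C^2$ with compact support, and
$$dd^c\chi=6(a-t)_+\,dt\wedge d^ct-3(a-t)_+^2\,\beta .$$
On $A_{\rm reg}$ we have $n\,dt\wedge d^ct\wedge\beta^{n-1}\le t\beta^n$, since restricting $\partial t$ to a subspace does not increase its norm. By Stokes' formula,
$$\begin{aligned}0&\le\frac n3\int_A\chi\,dd^cv\wedge\beta^{n-1}=\frac n3\int_Av\,dd^c\chi\wedge\beta^{n-1}\\ &\le\int_Av\,\big(2t(a-t)_+-n(a-t)_+^2\big)\beta^n=aI'(a)-(n+2)I(a).\end{aligned}$$
So $a^{-n-2}I(a)$ is nondecreasing. As $a\to0$ it tends to $c_nv(0)$, where $c_n=\int_{\mathbb C^n}(1-|z|^2)_+^2\beta^n$. Hence
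$$c_nv(0)\le r^{-2n}\int_Av\,\beta^n .$$
This also holds for $v=|g|^\kappa$ with $g$ holomorphic on $A$: apply it to $(|g|^2+\epsilon)^{\kappa/2}$ and let $\epsilon\to0$.

Cover $X$ by finitely many embedded charts on which $\beta\le C\omega$, the bundle $L$ is trivial, and the local weight of $h$ is uniformly continuous (Hölder if $h$ is). Let $\Omega$ be a common modulus of continuity of these weights. Choose $r_0$ so that every point is the centre of a ball of radius $r_0$ in the ambient domain of some chart. The last inequality gives (2) on $X_{\rm reg}$, and continuity gives it on $X$. ∎

Take $\kappa=2$ and $r=r_0p^{-1/\nu}$, with $\nu=1$ if $h$ is only continuous. Then (2) gives $\varphi_p\le\varphi+\varepsilon_p$, where
$$\varepsilon_p=\Omega(r)+\frac1{2p}\log(Cr^{-2n})\longrightarrow0 .$$
In the Hölder case $\varepsilon_p=O((\log p)/p)$. If $V_p\ne0$, the vanishing conditions show that $\varphi_p-\varepsilon_p\in\mathcal A$. Therefore
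$$\varphi_p\le\varphi_{\rm eq}+\varepsilon_p\quad\text{on }X_{\rm reg}. \tag{3}$$

## 4. A Stein open set and a multiplier

**Lemma 2.** *We have $\dim V_p\le Cp^n$. If $(L,\Sigma,\tau)$ is big, then some $V_q$ contains nonzero sections $s_0,\dots,s_n$ with*
$$d(s_1/s_0)\wedge\dots\wedge d(s_n/s_0)\not\equiv0 .$$

*Proof.* Consider all functions $u=\frac1p\log|S|$ with $p\ge1$, $S\in H^0(X,L^p)$ and $\max|S|_h=1$. They are $\alpha$-psh and at most $\varphi$. By (2) with $\kappa=1/p$ and $r=r_0$, they satisfy $\int_Xe^{u-\varphi}d\mu\ge1/C$. By dominated convergence, no sequence of them tends to $-\infty$ on the connected manifold $X_{\rm reg}$.

These functions are therefore bounded in $L^1_{\rm loc}(X_{\rm reg})$, and their Lelong numbers are bounded on a fixed ball $B\Subset X_{\rm reg}$. That is,
$$\operatorname{ord}_xS\le Cp\qquad(x\in B,\ 0\ne S\in H^0(X,L^p)).$$

Let $S_0,S_1,\dots$ be a basis of $V_p\ne0$. Let $k\le n$ be the maximal rank of the map $(S_i/S_0)_i$ on $B\setminus\{S_0=0\}$, attained at $x$. By the constant rank theorem, in suitable coordinates at $x$ all quotients $S/S_0$ with $S\in V_p$ depend only on $z_1,\dots,z_k$. Each is determined by its Taylor coefficients of degree at most $Cp$. So $\dim V_p\le(Cp+1)^k$, and bigness forces $k=n$ for some $p$. ∎

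From here through Section 6, assume bigness and fix these $s_0,\dots,s_n\in V_q$. Put $|s|^2=\sum|s_i|^2$. Then $\frac1q\log|s|-C\in\mathcal A$ for large $C$. Thus $\mathcal A\neq\emptyset$, and $\varphi_{\rm eq}\le\varphi$ extends to an $\alpha$-psh function on $X$.

Let $K$ be the canonical bundle of $X_{\rm reg}$, with the metric induced by $\omega$. The Wronskian
$$J=s_0^{n+1}\,d\Big(\frac{s_1}{s_0}\Big)\wedge\dots\wedge d\Big(\frac{s_n}{s_0}\Big)=\sum_{i=0}^n(-1)^is_i\,ds_0\wedge\dots\wedge\widehat{ds_i}\wedge\dots\wedge ds_n$$
is a nonzero holomorphic section of $K\otimes L^{(n+1)q}$ on $X_{\rm reg}$. The second expression is computed in any local frame of $L$. Both $J$ and $|s|$ are unchanged when $SU(n+1)$ acts on $(s_0,\dots,s_n)$.

**Lemma 3.** *There are integers $b,R\ge1$ and a nonzero $\eta\in H^0(X,L^b)$ with the following properties, where $m=Rb+(n-1)q$.*

1. *$U=\{\eta\ne0\}$ is a Stein open subset of $X_{\rm reg}$ on which $J$ has no zeros.*
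2. *$\theta=\eta^R/J$ is a bounded holomorphic section of $K^{-1}\otimes L^{m-2nq}$ on $X_{\rm reg}$.*
3. *$\operatorname{ord}_y\theta\ge m\tau_j+n$ for all $j$ and all $y\in\Sigma_j^\circ$.*

*Proof.* The set $Z=X_{\rm sing}\cup\{J=0\}$ is analytic by Remmert–Stein. It contains the common zeros of the $s_i$, hence every $\Sigma_j$. On $X\setminus Z$, the map $f=[s_0:\dots:s_n]$ is a local biholomorphism to $\mathbb P^n$.

The closure $\Gamma\subset X\times\mathbb P^n$ of the graph of $f$ is an irreducible analytic set of dimension $n$. Its part over $Z$ has dimension less than $n$. By Remmert and Chow, the projection of that part to $\mathbb P^n$ lies in the zero set of a nonzero homogeneous polynomial $Q$, of some degree $\delta\ge1$. Put
$$\eta=Q(s_0,\dots,s_n),\qquad b=\delta q .$$
Then $\eta\not\equiv0$, because $f$ is open. As $x$ approaches $Z$, every limit point of $f(x)$ lies in $\{Q=0\}$. Hence
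$$|\eta(x)|/|s(x)|^\delta\longrightarrow0\qquad\text{as } x\to Z,\ x\notin Z. \tag{4}$$

*Property 1.* By (4), $\eta$ vanishes on $Z$, so $U\subset X\setminus Z$. The function $\log(|s|^\delta/|\eta|)$ on $U$ tends to $+\infty$ at every point of $X\setminus U$. At points of $Z$ this is (4), and at the other points $|s|\ne0$. Its $dd^c$ is $\delta f^*\omega_{\rm FS}>0$. So $U$ is Stein.

*Property 2.* Since $Z$ is compact, the divisor of $J$ has finitely many components, and $\eta$ vanishes on each. So $\eta^{R_0}/J$ is holomorphic on $X_{\rm reg}$ for some $R_0$. Let $R\ge R_0$. In a chart $W\subset\mathbb C^N$ on which $L$ is trivial, we have $K^{-1}=\Lambda^nTW_{\rm reg}\subset W_{\rm reg}\times\Lambda^n\mathbb C^N$. Thus $\theta$ is a holomorphic map $W_{\rm reg}\to\Lambda^n\mathbb C^N$. By normality it extends to $W$, so it is locally bounded there. As $\omega$ is locally the restriction of an ambient Hermitian form and $X$ is compact, $|\theta|$ is bounded.

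*Property 3.* Near $y\in\Sigma_j^\circ$ we have $|s|=O(|z|^{q\tau_j})$, so (4) gives $|\eta|=o(|z|^{b\tau_j})$. Hence $\operatorname{ord}_y\eta$ is *strictly* greater than $b\tau_j$, and
$$\operatorname{ord}_y\theta\ge(R-R_0)\big(\lfloor b\tau_j\rfloor+1\big).$$
For $R$ large, this exceeds $Rb\tau_j+(n-1)q\tau_j+n=m\tau_j+n$ for every $j$. ∎

## 5. The lower bound

Put $\rho=\log\big(|\eta|^R|s|^{n-1}\big)$. This function is smooth on $U$. It is quasi-psh on $X$, so it belongs to $L^1(\mu)$.

**Proposition 4.** *For every $p>m$ we have $V_p\ne0$ and*
$$\varphi_p\ge\varphi_{\rm eq}+\frac{\rho-C}{p}\quad\text{on }U. \tag{5}$$

*Proof.* Put $k=p-m$. Fix $\psi\in\mathcal A$ and $x\in U$ with $\psi(x)>-\infty$. Acting by $SU(n+1)$ on the $s_i$, while keeping $\eta$ and $\theta$, we may assume $s_1(x)=\dots=s_n(x)=0$. Choose $\xi\in H^0(U,L)$ with $\xi(x)\ne0$. No constant $C$ below depends on these choices.

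The manifold $M=U\setminus\{\xi s_0=0\}$ is Stein and contains $x$. On $M$, the map $w=(s_1/s_0,\dots,s_n/s_0)$ is a local biholomorphism, and $u=2k(\psi-\log|\xi|)$ is psh. Take $G$ from (1) and define
$$S=\theta\,G\,\xi^k s_0^{2n}\in H^0(M,L^p).$$
We have $\theta\,dw_1\wedge\dots\wedge dw_n=\eta^R/s_0^{n+1}$ and $1+|w|^2=|s|^2/|s_0|^2$. Also $\{G\}$ is a dimensional constant times $|G|^2\mu$, and $|s|$ is bounded. So (1) gives
$$|S(x)|=e^{\rho(x)+k\psi(x)},\qquad \int_M\frac{|S|^2}{|\theta|^2e^{2k\psi}}\,d\mu\le C. \tag{6}$$

Since $\theta$ and $\varphi$ are bounded and $\psi\le\varphi$, we have $|\theta|e^{k\psi}\le Ce^{p\varphi}$. Hence $\|S\|_p\le C$. Being square-integrable, $S$ extends holomorphically to $U$ and then to $X_{\rm reg}$. By normality it extends to $X$.

Near $y\in\Sigma_j^\circ$, Lemma 3 and the definition of $\mathcal A$ give $|\theta|e^{k\psi}=O(|z|^{p\tau_j+n})$. By (6), the function $|S|^2|z|^{-2p\tau_j-2n}$ is integrable near $y$. In polar coordinates this forces $\operatorname{ord}_yS>p\tau_j$. So $0\ne S\in V_p$, and
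$$p\varphi_p(x)\ge\log\frac{|S(x)|}{\|S\|_p}\ge k\psi(x)+\rho(x)-C\ge p\psi(x)+\rho(x)-C-m\max\varphi .$$
After enlarging $C$, we get $\psi\le\varphi_p+(C-\rho)/p$ on $U$ for every $\psi\in\mathcal A$. The right side is upper semicontinuous, so it also dominates $\varphi_{\rm eq}$. ∎

**Proof of Theorem A(a).** For $p>m$, write $p=p'+kq$ with $m<p'\le m+q$, and choose $0\ne S\in V_{p'}$. The products of $S$ with the monomials of degree $k$ in $s_0,\dots,s_n$ lie in $V_p$. They are linearly independent because $f$ is open. Hence $\dim V_p\ge\binom{k+n}{n}\ge cp^n$. ∎

**Proof of Theorem A(b).** The set $U$ has full measure and $\rho$ is integrable. So (3) and (5) give
$$\|\varphi_p-\varphi_{\rm eq}\|_{L^1(\mu)}\le C(\varepsilon_p+1/p)\qquad(p>m). \tag{7}$$
This proves the convergence and the Hölder rate. Applying $dd^c$ gives $\gamma_p/p\to T_{\rm eq}$. ∎

## 6. Random zeros

Let $p>m$ and $D=\dim V_p$. The measure $\sigma_p$ is the law of $[S]$ when $S$ is uniform on the unit sphere of $V_p$. For such $S$ we have $\log|S|\le p\varphi_p$. Put
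$$Y_p([S])=\frac1{\mu(X)}\int_X\big(p\varphi_p-\log|S|\big)\,d\mu=\frac{\big\|p\varphi_p-\log|S|\big\|_{L^1(\mu)}}{\mu(X)}.$$

Fix $x\in U$. By unitary invariance, $|S(x)|e^{-p\varphi_p(x)}$ has the law of $|a_1|$, where $a$ is uniform on the unit sphere of $\mathbb C^D$. For $0\le t<1$,
$$\Pr(|a_1|^2\le t)=1-(1-t)^{D-1}\le Dt .$$
Jensen's inequality and Fubini's theorem now give
$$\mathbb E\,e^{Y_p}\le\mathbb E\,|a_1|^{-1}\le\int_0^\infty\min(1,D/t^2)\,dt=2\sqrt D .$$
By Markov's inequality and Lemma 2,
$$\sigma_p(Y_p>\lambda)\le Cp^{n/2}e^{-\lambda}\qquad(\lambda>0). \tag{8}$$

The Poincaré–Lelong formula gives $\frac1p[S=0]-T_{\rm eq}=dd^c\big(\frac1p\log|S|-\varphi_{\rm eq}\big)$. Since $|dd^c\phi|\le C\|\phi\|_{\mathscr C^2}\,\mu$, estimate (7) yields
$$\Big|\Big\langle\frac1p[S=0]-T_{\rm eq},\phi\Big\rangle\Big|\le C\Big(\frac{Y_p([S])+1}{p}+\varepsilon_p\Big)\|\phi\|_{\mathscr C^2}. \tag{9}$$

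**Proof of Theorem A(c).** By (8) and Borel–Cantelli, almost surely $Y_p\le(n+2)\log p$ for all large $p$. The right side of (9) then tends to zero for every $\phi$. ∎

**Proof of Theorem A(d).** Take $E_p=\{Y_p>\lambda_p\}$. For any $c\ge1$, the hypothesis gives $\lambda_p\ge\log p$ for large $p$. Also $\varepsilon_p\le C(\log p)/p$. So (8) and (9) give both estimates once $c$ exceeds a constant independent of $(\lambda_p)$. The hypothesis also makes $\sum_p p^ne^{-\lambda_p/c}$ finite, and Borel–Cantelli gives the last assertion. ∎

This completes the proof of Theorem A.

## 7. The bigness criterion

The remaining assertions of [CMN, Theorems 1.3 and 1.6] concern Kähler currents on a smooth model of $X$. A *Kähler current* is a closed $(1,1)$-current that dominates a Hermitian form. We deduce these assertions from the classical criterion for a single line bundle. Nothing in this section was used above.

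**Ji–Shiffman–Bonavero–Takayama criterion** ([JS]; [MM, Theorems 2.2.7 and 2.3.30]). *A line bundle $F$ on a compact connected $n$-dimensional complex manifold satisfies $\limsup k^{-n}h^0(F^k)>0$ if and only if it has a singular metric whose curvature is a Kähler current.*

**Theorem B.** *Let $\pi:M\to X$ be a modification with $M$ a compact manifold. Let $D_1,\dots,D_\ell\subset M$ be distinct irreducible hypersurfaces such that $\operatorname{ord}(\pi^*S,D_j)=\operatorname{ord}(S,\Sigma_j)$ for all sections $S$ of powers of $L$. The following are equivalent.*

1. *$(L,\Sigma,\tau)$ is big.*
2. *$\dim V_p\ge cp^n$ for some $c>0$ and all large $p$.*
3. *For some singular metric $h^*$ on $\pi^*L$, the current $T=c_1(\pi^*L,h^*)-\sum_j\tau_j[D_j]$ is a Kähler current.*

*Proof.* Theorem A(a) gives $1\Leftrightarrow2$. By normality, $\pi^*$ identifies $V_p$ with $H^0(M,F_p)$, where
$$F_p=\pi^*L^p\otimes\mathcal O\Big(-\sum_j\lceil p\tau_j\rceil D_j\Big).$$

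$1\Rightarrow3$. The monomials in $s_0,\dots,s_n$ show that $h^0(F_q^k)\ge\binom{k+n}n$. So $F_q$ has a metric whose curvature $\Theta$ is a Kähler current. Tensor it with the canonical singular metrics of the bundles $\mathcal O(\lceil q\tau_j\rceil D_j)$ and take the $q$-th root. This gives $h^*$ with
$$T=\frac1q\Theta+\sum_j\Big(\frac{\lceil q\tau_j\rceil}q-\tau_j\Big)[D_j]\ge\frac1q\Theta .$$

$3\Rightarrow1$. Let $\beta_j$ be the curvature of a smooth metric on $\mathcal O(D_j)$. Then
$$pT-\sum_j(\lceil p\tau_j\rceil-p\tau_j)\beta_j$$
is the curvature of a singular metric on $F_p$. The coefficients of the $\beta_j$ are bounded, so this is a Kähler current for some large $p$. Hence $F_p$ is big. Since $H^0(M,F_p^k)$ injects into $V_{pk}$, the triple is big. ∎

Taking $\pi=\mathrm{id}$ gives [CMN, Theorem 1.3]. Every *divisorization* in the sense of [CMN, Definition 1.5] satisfies the hypotheses of Theorem B. So [CMN, Theorem 1.6] follows once a divisorization is known to exist. This is our only use of resolution of singularities.

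Let $H$ be the union of the $\Sigma_j$ of codimension one. Let $Y$ be the union of $X_{\rm sing}$, $H_{\rm sing}$ and the other $\Sigma_j$, so that $\dim Y\le n-2$. Hironaka's theorem [BM] gives a composition $\pi:M\to X$ of blow-ups with smooth centres over $Y$, such that $M$ is smooth and $\mathcal I_Y\prod_j\mathcal I_{\Sigma_j}$ pulls back to the ideal of a divisor with simple normal crossing support.

Each $\mathcal I_{\Sigma_j}\mathcal O_M$ is then invertible, so $\pi$ factors through the blow-up of $X$ along $\Sigma_j$. In that blow-up, take the component of the inverse image of $\Sigma_j$ that dominates $\Sigma_j$, and let $D_j\subset M$ be its strict transform. Near a general point of $\Sigma_j$ we are blowing up a submanifold of a manifold, so $\operatorname{ord}(\pi^*S,D_j)=\operatorname{ord}(S,\Sigma_j)$. Thus $(M,\pi,(D_j))$ is a divisorization.
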